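# Counting binary black hole simulations: the interplay between analyticity and template accuracy

Claude

*Autonomous unpublished manuscript*

## Abstract

Estimates of how many numerical simulations are needed to model binary black hole waveforms have so far been empirical, or have assumed that the waveforms depend analytically on the parameters. We derive this analyticity from the vacuum Einstein equations. It holds for puncture data with freely falling detectors, and for hyperboloidal Bowen–York data at null infinity, for as long as the waveform exists. No weak-field, slow-motion or small-spin approximation is made. It follows that $O(\ln^d(1/\epsilon))$ simulations, placed in advance, give templates of mismatch at most $\epsilon$ throughout a compact $d$-parameter family of waveforms of fixed duration. The same runs serve all total masses, orientations and noise curves, and their numerical errors are amplified by at most $2^d$. By comparison, a bank that uses the simulations directly needs at least of order $\epsilon^{-d/2}$ runs when the parameters are measurable. We also show that the error of a $k$-element greedy reduced basis is at most $Ce^{-ck}$ for any $d$. The constants depend on the family and are not evaluated.

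## I. Introduction

Matched filtering for black hole mergers depends on waveforms from numerical relativity, and each simulation is expensive. Baumgarte *et al.* [1] asked how many are needed. They estimated that about 10 runs, rescaled in mass to give about 100 templates, would cover non-spinning binaries of $100$–$400\,M_\odot$ for initial LIGO at a mismatch of 3%. They cautioned that this ignores spin and presumes a mild dependence on the mass ratio. Kumar *et al.* [2] later found numerically that six runs give the same match for advanced LIGO, for mass ratios up to 10 and chirp masses above $27\,M_\odot$.

Measurement is more demanding than detection, since a signal-to-noise ratio $\rho$ calls for a mismatch $\epsilon$ of order $\rho^{-2}$ [3]. The size of a conventional bank grows like $\epsilon^{-1/2}$ for each parameter [4]. Surrogate models do much better by combining simulations [5]. Examples are a non-spinning model built from 22 runs [6] and a precessing model built from 1528 [7]. Their accuracy is assessed at finitely many test points.

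The accepted explanation of this success is conditional. *If* the waveform extends holomorphically in its $d$ parameters, a basis of $k$ elements has error at most $C\exp(-ck^{1/d})$ [8]. As far as we know, this hypothesis has not been proved for exact binary black hole spacetimes. Recent parametric work on puncture data concerns the initial slice only [9].

The hypothesis is not automatic for hyperbolic equations, where convergence can be merely algebraic [10]. It does not even follow from analytic dependence of the data on the parameters. Consider a plane gravitational pulse with a smooth, non-analytic profile $f$, and stretch a slab of the flat region ahead of it by setting $\gamma_{zz}=1+\lambda b(z)$, with $b\geq0$ a bump function. The data solve the constraints and are affine in $\lambda$. A detector beyond the slab records the delayed pulse $f(\tau-L(\lambda))$, which is not analytic in $\lambda$.

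In this paper we prove the hypothesis for two standard classes of binary data. The underlying mechanism, that nonlinear hyperbolic equations propagate analyticity, is due to Alinhac and Métivier [11]. Caciotta and Nicolò studied it for the characteristic Einstein problem [12]. Our contribution is to establish joint analyticity in position and parameters for binary data, with moving holes and across the conformal boundary, and to carry it through to the waveform. The approximation theory that then counts the simulations is classical.

In Sec. II we define the waveforms and state the analyticity theorem. In Sec. III we derive upper and lower bounds on the number of simulations. In Sec. IV we discuss cost and limitations. Appendix A treats the initial data, and Appendix B their evolution.

## II. Exact waveforms from black hole binaries

### A. Initial data

Let $A_{ab}$ be the sum of two Bowen–York tensors [13] with centers $x_j$, momenta $P_j$ and spins $S_j$. It is transverse and traceless in flat space. Its $j$th term is linear in $P_j$ and $S_j$, with coefficients that are analytic in $x-x_j\ne0$ and homogeneous of degrees $-2$ and $-3$. Write $r_j=|x-x_j|$.

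**Puncture data** [14] are $\gamma_{ab}=\phi^4\delta_{ab}$ and $K_{ab}=\phi^{-2}A_{ab}$, where $m_j>0$ and

$$
\phi=1+\sum_j\frac{m_j}{2r_j}+u,\qquad \Delta u+\tfrac18|A|^2\phi^{-7}=0,\qquad u\to0\ \text{ at infinity}. \tag{1}
$$

**Hyperboloidal data** [15] live on the unit ball with two disjoint interior balls $r_j\le a_j$ removed. Put $\omega=(1-|x|^2)/2$ and $\Omega=\omega\phi^{-2}$. With the convention $K=\frac12\mathcal L_n\gamma$, the data are $\gamma_{ab}=\Omega^{-2}\delta_{ab}$ and $K_{ab}=\gamma_{ab}+\Omega A_{ab}$, where

$$
\Delta_H\phi=f(\phi):=\tfrac34(\phi^5-\phi)-\tfrac18\omega^6|A|^2\phi^{-7}. \tag{2}
$$

Here $\Delta_H$ is the Laplacian of $\omega^{-2}\delta_{ab}$. We require that $\phi\to1$ at the unit sphere, and that the inner spheres be minimal, $\partial_{r_j}\Omega=\Omega/a_j$. In this case $A_{ab}$ may include the additional terms of Ref. [15].

Hyperboloidal data are evolved with Friedrich's conformal field equations [16]. The unknowns are a conformal factor $\Theta$, the metric $g=\Theta^2g_{\rm phys}$, its Schouten tensor $L_{\mu\nu}$, a scalar $s$, and the rescaled Weyl tensor $\hat C=\Theta^{-1}C$. The equations are regular at null infinity, where $\Theta=0$, and they include

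$$
\nabla_\mu\nabla_\nu\Theta=-\Theta L_{\mu\nu}+sg_{\mu\nu},\qquad 2\Theta s=\nabla_\mu\Theta\nabla^\mu\Theta. \tag{3}
$$

A *family of binaries* is a choice of the free constants in either class as real analytic functions of $\lambda$, in an open subset of $\mathbb R^d$. For instance, fixing the separation and taking post-Newtonian quasi-circular momenta gives $d=1$ without spins and $d=7$ with generic spins. Eccentric and unbound orbits are also allowed.

**Lemma 1.** *Both classes of data exist and are jointly analytic in $(x,\lambda)$ outside the punctures or excised balls. In the hyperboloidal case, the data for the conformal field equations extend across the unit sphere, remain jointly analytic, and satisfy the conformal constraints.*

The proof is in Appendix A. We fix an open set of $(x,\lambda)$ furnished by the lemma and call its slices $\Sigma_\lambda$. A *development* is a smooth globally hyperbolic solution whose Cauchy surface is an open subset of $\Sigma_\lambda$.

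### B. Extraction of the waves

A rotation $\vartheta\in SO(3)$, with columns $e_1,e_2,e_3$, specifies the direction $e_3$ to the observer and the polarization axes.

For puncture data, release an observer from $x=r_{\rm e}e_3$ along the unit normal $E_0$, with spatial frame $E_a=\phi^{-2}e_a$. Let $\tau$ be proper time along the resulting geodesic, and parallel propagate the frame. With $\nu=(E_0-E_3)/\sqrt2$ and $m=(E_1+iE_2)/\sqrt2$, the waveform is

$$
\psi(\tau,\vartheta;\lambda)=r_{\rm e}\,C(\nu,\bar m,\nu,\bar m). \tag{4}
$$

For hyperboloidal data, start at $x=e_3$ with $m=(e_1+ie_2)/\sqrt2$ and $\varpi=1$. Put $\nu^\mu=\nabla^\mu\Theta$, parallel propagate $m$, and set

$$
\frac{dX^\mu}{d\tau}=\frac{\nu^\mu}{\varpi},\qquad \frac{d\varpi}{d\tau}=-s,\qquad
\psi=\varpi^{-3}\hat C(\nu,\bar m,\nu,\bar m). \tag{5}
$$

The curve $X$ is a generator of null infinity. The rescaling $g\to\varpi^2g$ removes the expansion of the generators, and the initial cut is a unit round sphere. Thus $\tau$ is Bondi time, and $\psi$ is the radiation field $\Psi_4^0$ up to a conventional constant.

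We say that the waveform *exists* at $(\tau,\vartheta,\lambda)$ if this construction can be continued to time $\tau$ in some development.

**Theorem 1.** *For any family of binaries, the set of $(\tau,\vartheta,\lambda)$ at which the waveform exists is open in $\{\tau\ge0\}$. On this set, $\psi$ is independent of the development and is jointly real analytic in $\tau$, $\vartheta$ and $\lambda$.*

The proof is in Appendix B. It places no condition on the formation or merger of horizons. In particular, a threshold such as that between prompt merger and zoom-whirl motion cannot produce a kink in a waveform of finite duration.

## III. Estimating the number of simulations

From now on we fix a family whose waveforms exist for $0\le\tau\le T$, all $\vartheta$, and $\lambda\in[-1,1]^d$. By Theorem 1, any compact set of binaries whose waveforms exist up to time $T$ is covered by finitely many such boxes.

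### A. Measure of accuracy

Rescale all lengths by a mass $M$. Let $D$ be the effective distance, $t_0$ the arrival time, and $0\le w\le1$ a smooth window supported in $[0,T]$. As in Ref. [1], we obtain the strain from $\Psi_4$ in the frequency domain:

$$
\tilde h(f)=-\frac{e^{-2\pi ift_0}}{(2\pi f)^2D}\int_0^T w(\tau)\,{\rm Re}\,\psi(\tau,\vartheta;\lambda)\,e^{-2\pi ifM\tau}\,d\tau . \tag{6}
$$

For a noise spectrum $S_n$ with lower cutoff $f_0$, define

$$
(h|h')=4\,{\rm Re}\!\int_{f_0}^\infty\frac{\tilde h\,\tilde h'^*}{S_n}\,df,\qquad
\kappa^2=4\int_{f_0}^\infty\frac{df}{(2\pi f)^4S_n}.
$$

We ask only that $\kappa$ be finite. The match is $\mu=(h|h')/(\|h\|\|h'\|)$, and $\sigma=D\|h\|$ is the optimal signal-to-noise ratio at unit distance.

Suppose that $h'$ comes from a waveform $\psi'$ with $|\psi-\psi'|\le\delta$. Equation (6) gives $\|h-h'\|\le\kappa T\delta/D$ for every $M$. If $\kappa T\delta<\sigma$, the angle between $h$ and $h'$ is acute and its sine is at most $\kappa T\delta/\sigma$. Hence

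$$
1-\mu\le(\kappa T\delta/\sigma)^2. \tag{7}
$$

A detector is blind to some signals, so statements about mismatch will refer to signals with $\sigma\ge\sigma_0$, for an arbitrary fixed $\sigma_0>0$.

### B. Templates from a fixed set of runs

Let $\theta_k=(2k-1)\pi/(4n)$ for $k=1,\dots,2n$. Perform one simulation at each of the $N=(2n)^d$ points

$$
\lambda_{\mathbf k}=(\cos\theta_{k_1},\dots,\cos\theta_{k_d}),
$$

and call its output $\psi^{\rm num}_{\mathbf k}(\tau,\vartheta)$. We combine the outputs with a de la Vallée Poussin kernel $V$. In terms of the Fejér kernel $F_n(\theta)=\sum_{|l|<n}(1-|l|/n)e^{il\theta}\ge0$, put

$$
V=\frac{3F_{3n}-F_n}{2},\qquad \ell_k(\cos\theta)=\frac{V(\theta-\theta_k)+V(\theta+\theta_k)}{4n}.
$$

The template is

$$
\psi_n(\tau,\vartheta;\lambda)=\sum_{\mathbf k}\ell_{k_1}(\lambda_1)\cdots\ell_{k_d}(\lambda_d)\,\psi^{\rm num}_{\mathbf k}(\tau,\vartheta). \tag{8}
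$$

**Theorem 2.** *There are constants $R>1$ and $B$, depending only on the family of waveforms, with the following property. If each simulation has error at most $e$, then for every $n$ and all $\tau,\vartheta,\lambda$,*

$$
|\psi-\psi_n|\le2^d\left(\frac{6B}{R-1}R^{-n}+e\right). \tag{9}
$$

*Consequently, for $0<\epsilon<1$,*

$$
N=\left[\frac{\ln(1/\epsilon)}{\ln R}+O(1)\right]^d \tag{10}
$$

*simulations with $e\le2^{-d-1}\sigma_0\sqrt\epsilon/(\kappa T)$ give mismatch at most $\epsilon$ for every signal with $\sigma\ge\sigma_0$.*

The template is evaluated at the true parameters, with no maximization. The bound therefore applies to measurement as well as detection.

*Proof.* By Theorem 1 and compactness, $|\partial_\lambda^\alpha\psi|\le Ca^{|\alpha|}\alpha!$ uniformly, for some $C$ and $a$. So $\psi$ extends holomorphically in $\lambda$ to a fixed complex neighborhood of the box. For some $R>1$ this contains $\mathcal E_R^d$, where $\mathcal E_R$ is the filled ellipse with foci $\pm1$ whose semiaxes sum to $R$. Let $B$ bound $|\psi|$ there.

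First take $d=1$, and let $Qq=\sum_kq(\cos\theta_k)\ell_k$. The points $\pm\theta_k$ are $4n$ equally spaced points on the circle, so averaging over them is exact for trigonometric polynomials of degree below $4n$. This has two consequences.

- The Fourier coefficients of $V$ equal 1 for $|l|\le n$ and vanish for $|l|\ge3n$. Hence $Q$ reproduces polynomials of degree $n$.
- Translates of $F_n$ and $F_{3n}$ are nonnegative and have discrete mean 1. Hence $\sum_k|\ell_k|\le(3+1)/2=2$.

By Bernstein's theorem [17], a function that is holomorphic and bounded by $B$ in $\mathcal E_R$ lies within $2BR^{-n}/(R-1)$ of a polynomial of degree $n$ on $[-1,1]$. Since $1-Q$ annihilates that polynomial and has norm at most 3,

$$
|(1-Q)\psi|\le 6BR^{-n}/(R-1).
$$

For general $d$, write

$$
1-Q_1\cdots Q_d=\sum_{i=1}^dQ_1\cdots Q_{i-1}(1-Q_i).
$$

This multiplies the bound by at most $\sum_i2^{i-1}<2^d$. The numerical errors contribute at most $2^de$, which proves (9).

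Finally, take the least $n$ for which the first term of (9) is at most $\sigma_0\sqrt\epsilon/(2\kappa T)$. Then $2n=\ln(1/\epsilon)/\ln R+O(1)$, and (7) gives the stated mismatch. ∎

Neither the nodes nor the weights depend on $R$, $B$ or the detector. The numerical errors need not vary smoothly from run to run.

### C. Size of a reduced basis

Analyticity in time gives a stronger result for the span of the waveforms. Consider the compact set of all time series $\psi(\cdot,\vartheta;\lambda)$ in $L^2[0,T]$. The greedy algorithm [5] repeatedly selects the member farthest from the span of those already selected.

**Corollary.** *For any $d$, there are $C,c>0$ such that every waveform of the family lies within $Ce^{-ck}$ of the span of the first $k$ selected.*

*Proof.* By Theorem 1 and compactness, all the time series are holomorphic and uniformly bounded in one complex neighborhood of $[0,T]$. By Bernstein's theorem they lie within $C_0e^{-c_0k}$ of the $k$-dimensional space of polynomials in $\tau$ of degree below $k$. For a compact subset of a Hilbert space, such a bound implies a greedy error of at most $Ce^{-ck}$ [18, Corollary 3.3]. ∎

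This improves the conditional rate $\exp(-ck^{1/d})$ of Ref. [8]. Spin and eccentricity change the constants but not the form of the decay. The corollary concerns representation only: finding the basis and its coefficients still requires a model such as (8).

### D. Comparison with other methods

The banks of Refs. [1,2] use each simulation on its own. Allow such a *direct bank* every template obtained from its $N$ runs by varying the five parameters $(M,t_0,\vartheta)$, with $M>0$ and $t_0$ in compact intervals and $\sigma\ge\sigma_0$.

**Proposition.** *(a) Suppose that the Fisher matrix of the normalized signal in $(M,t_0,\vartheta,\lambda)$ is nonsingular at one interior point with $\sigma>\sigma_0$. Then a direct bank with mismatch at most $\epsilon$ needs $N\ge c\,\epsilon^{-d/2}$ for small $\epsilon$.*

*(b) Suppose that a deterministic method uses only the outputs of $N$ exact simulations, possibly chosen adaptively. If it has error at most $\delta<B$ for every function that is holomorphic in $\lambda$ and bounded by $2B$ on $\mathcal E_R^d$, then*

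$$
N\ge\left[\frac{\ln(B/\delta)}{d\ln R}\right]^d .
$$

*Proof.* (a) This is the volume argument behind Owen's scaling [4]. Put $\eta=\sqrt{2\epsilon}$, the distance between unit vectors of mismatch $\epsilon$. The normalized signal is a $C^1$ function of the parameters, and is bi-Lipschitz near the given point. Hence there are $c_1\eta^{-5-d}$ signals at mutual distances above $4\eta$.

The templates from one run are a Lipschitz image of a bounded five-dimensional set, so $c_2\eta^{-5}$ balls of radius $\eta$ cover them. Each chosen signal must be within $2\eta$ of the center of a ball, and no center can serve two. Thus $Nc_2\eta^{-5}\ge c_1\eta^{-5-d}$.

(b) Run the method on $\psi$, and let $n=\lfloor N^{1/d}\rfloor$. Since $(n+1)^d>N$, some polynomial $p(\lambda)$ of degree at most $n$ in each variable vanishes at all the simulated points and has $\max|p|=1$ on the box. The maximum principle, applied to $z^{-n}p((z+z^{-1})/2)$ on $|z|\ge1$ in each variable, gives $|p|\le R^{dn}$ on $\mathcal E_R^d$.

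The two functions $\psi\pm BR^{-dn}p$ are therefore admissible and produce the same outputs. The error on one of them is at least $BR^{-dn}$. ∎

Part (b) shows that analyticity alone cannot lower the power of the logarithm in (10). It does not exclude gains from further physical input.

## IV. Discussion and conclusions

The estimate of Ref. [1] presumed that waveforms vary mildly with the mass ratio, and the theory of surrogates presumed that they vary analytically. Theorem 1 derives the second property from the field equations, including spins, eccentricity and all multipoles.

For non-spinning binaries, each further factor of ten in mismatch then costs about $\ln10/\ln R$ *additional* runs. The number of runs required by a direct bank is instead *multiplied* by about $\sqrt{10}$.

The saving carries over to computer time. In the cost model of Ref. [1], a code of order $m$ needs a time proportional to $e^{-4/m}$ to reach error $e$. Theorem 2 requires only $e\propto\sqrt\epsilon$, so in that model a survey costs

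$$
O\!\left(\epsilon^{-2/m}\ln^d(1/\epsilon)\right).
$$

A direct bank of equally accurate runs costs at least of order $\epsilon^{-2/m-d/2}$.

The results have three limitations.

- **The constants are not computed.** They may deteriorate badly for long inspirals, extreme mass ratios or zoom-whirl orbits. We improve the dependence on accuracy, and do not claim a number below the six or ten runs quoted at 3% mismatch.
- **Existence through merger is not proved.** The theorems apply for as long as the detector remains in a regular development. This is also what is needed for a simulation to have an exact waveform to converge to.
- **Null infinity is reached only for hyperboloidal data.** For puncture data, the results cover fixed extraction radii and hence extrapolation from finitely many of them, but not the limit $r_{\rm e}\to\infty$.

Appendix B uses the data only through Lemma 1, so it applies to any other jointly analytic family of vacuum data.

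## Appendix A: Analyticity of the initial data

We use the holomorphic implicit function theorem, treating the point of evaluation as one more parameter. This device is familiar from Angenent's work on parabolic equations [19].

### 1. Puncture data

The source in (1), evaluated at $u=0$, is $O(r_j)$ at the punctures and $O(r^{-4})$ at infinity. Zero is a subsolution, and the Newtonian potential of this source is a supersolution. This gives the familiar solution $u\ge0$, which is unique by the maximum principle.

The solution lies in the weighted space $W^{2,4}_{-1/2}$. This space embeds in the continuous functions decaying like $r^{-1/2}$, and $\Delta:W^{2,4}_{-1/2}\to L^4_{-5/2}$ is an isomorphism [20].

Fix $\lambda^0$, with punctures $x_1^0,x_2^0$, and a third point $x_3^0$. Take smooth cutoffs $\chi_j$ with disjoint compact supports, equal to 1 near $x_j^0$, and put

$$
\Phi(y)=y+\sum_{j=1}^3\chi_j(y)(x_j-x_j^0). \tag{A1}
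$$

Pull (1) back by $\Phi$. The result is an equation $\mathcal F(v;\lambda,x_3)=0$ for $v=u\circ\Phi$, in which the punctures no longer move.

The map $\mathcal F$ is holomorphic, between the complexified spaces, near $(u;\lambda^0,x_3^0)$. Indeed, the pulled-back Laplacian differs from $\Delta$ only on a compact set, and its coefficients are rational in the displacements. Near puncture $j$, the distance $r_j=|y-x_j^0|$ is independent of the parameters. The nonlinear term there is $\frac18r_j^7|A|^2(r_j\phi)^{-7}$, where $r_j^7|A|^2$ is bounded and $r_j\phi$ is bounded away from zero. Elsewhere the term is holomorphic and uniformly $O(r^{-4})$.

The derivative of $\mathcal F$ in $v$ is $\Delta-\frac78|A|^2\phi^{-8}$. The potential is bounded and $O(r^{-4})$, so this is a compact perturbation of $\Delta$. It is injective by the maximum principle, and hence invertible.

Therefore $v$ is an analytic function of $(\lambda,x_3)$ with values in $W^{2,4}_{-1/2}$. Since $u(x_3;\lambda)=v(x_3^0;\lambda,x_3)$, the function $u$ is jointly analytic.

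### 2. Hyperboloidal data in the interior

The inner boundary condition reads

$$
-\partial_{r_j}\phi=\beta\phi,\qquad \beta=\frac{1-|x_j|^2+a_j^2}{4a_j\omega}>0.
$$

Thus $\phi=1$ is a subsolution of the boundary value problem.

Choose a smooth $\zeta>0$ that equals $\omega^2$ near the unit sphere and has $-\partial_{r_j}\zeta>\beta\zeta$ on the inner spheres. For large $C$, the function $1+C\zeta$ is a supersolution. Near the unit sphere this follows from $\Delta_H\omega^2=-6\omega^3$ and $f\ge3C\omega^2-\omega^6|A|^2/8\ge0$. On the remaining compact set it follows because $f$ grows like $C^5$.

We obtain a solution with $0\le\phi-1\le C\zeta$. By Schauder estimates, $v=\phi-1$ lies in $\omega^2C^{2,\alpha}$, with Hölder norms taken in the hyperbolic metric. Because $f(\phi)/\phi$ is strictly increasing, the maximum principle applied to the ratio of two solutions gives uniqueness.

The Neumann problem for $\Delta_H-3$ is invertible on $\omega^2C^{2,\alpha}$, since the weight 2 lies between the indicial roots $-1$ and $3$ [21]. As $f'(\phi)\to3$ at infinity, the linearization of our problem is a compact perturbation of it. If $\phi q$ lies in the kernel of the linearization, then $q$ vanishes at infinity, obeys Neumann conditions, and satisfies

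$$
\Delta_Hq+2\nabla\ln\phi\cdot\nabla q=\left(3\phi^4+\omega^6|A|^2\phi^{-8}\right)q .
$$

The maximum principle and Hopf's lemma give $q=0$, so the linearization is invertible.

Now use (A1), supplemented near each excised ball by a dilation that restores its radius to the reference value. The equation and boundary condition pull back to holomorphic maps between fixed spaces. Joint analyticity in the interior follows as before.

### 3. Extension across the conformal boundary

Smoothness at the boundary is studied in Ref. [22]. For analyticity we use a Fuchsian reduction and a weighted norm of Nagumo type [23].

Take half-space coordinates $(y,z)\in\mathbb R^2\times\mathbb R_+$ centered at a boundary point. Replace the third displacement in (A1) by

$$
(y,z)\mapsto(y+\chi(y,z)\eta,\ z),\qquad\eta\in\mathbb R^2,
$$

with $\chi=1$ near the origin. Expressed in the derivatives $z\partial_y$ and $z\partial_z$, the pulled-back operator has bounded smooth coefficients that are holomorphic in $\eta$. So the implicit function theorem applies again. It shows that for each small real $z>0$, the function $v(y,z;\lambda)$ is holomorphic in $(y,\lambda)$ on a polydisc independent of $z$, with $|v|\le Cz^2$. We shrink this polydisc whenever we use a Cauchy estimate.

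Equation (2) becomes

$$
(z\partial_z-3)(z\partial_z+1)v=-z^2\Delta_yv+v^2p(v)-z^6a(y,z,\lambda)(1+v)^{-7},
$$

with $p$ a polynomial and $a$ analytic. The right side is $O(z^4)$, and the bound on $v$ excludes the homogeneous solution $z^{-1}$. Hence $v=z^3w$, where $w=w_0(y,\lambda)+O(z)$ and $w_0$ is holomorphic. In terms of $w$,

$$
z^{-5}\partial_z(z^5\partial_zw)=-\Delta_yw+zJ(y,z,\lambda,w),
$$

with $J$ holomorphic for small $z$ and bounded $w$.

Since $w$ is bounded, the vector $\xi=(w-w_0,\ \partial_zw,\ \nabla_y(w-w_0))$ is $O(z)$ and satisfies

$$
\begin{aligned}
\xi_1&=\int_0^z\xi_2\,dz',\qquad\qquad \xi_3=\int_0^z\nabla_y\xi_2\,dz',\\
\xi_2&=\int_0^z(z'/z)^5\left[-{\rm div}_y\xi_3-\Delta_yw_0+z'J(y,z',\lambda,w_0+\xi_1)\right]dz'.
\end{aligned}\tag{A2}
$$

Fix a small $r$. On the set where $\mathsf d=r-|y|-L|z|>0$, use the norm

$$
\|\xi\|=\sup|\xi_1|+\sup\mathsf d^{1/2}(|\xi_2|+|\xi_3|).
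$$

Cauchy's estimate gives $|\nabla_y\xi_{2,3}|\le C\|\xi\|\mathsf d^{-3/2}$. Along the segment from $0$ to $z$ we have $|z'/z|\le1$ and

$$
\int\mathsf d^{-3/2}|dz'|\le\frac{2}{L\,\mathsf d(y,z)^{1/2}},\qquad
\int\mathsf d^{-1/2}|dz'|\le\frac{2\sqrt r}{L},\qquad \int|dz'|\le\frac rL .
$$

For large $L$, the right side of (A2) is therefore a contraction of the unit ball. This is true both for functions holomorphic in $(y,z,\lambda)$, and for functions holomorphic in $(y,\lambda)$ and continuous in real $z\ge0$.

Our $\xi$ lies in the unit ball of the second space when $L$ is large. By uniqueness, it is the restriction of the fixed point in the first space. Thus $w$ is jointly analytic across $z=0$.

It remains to check the conformal data. Let $O(\omega^k)$ now mean $\omega^k$ times a jointly analytic function. We have shown that $\Omega=\omega+O(\omega^4)$. On the initial slice set $\Theta=\Omega$, with normal derivative $-1$. The unphysical metric and extrinsic curvature of the slice are then $\delta_{ab}$ and $k_{ab}=\Omega^2A_{ab}$. Using (3),

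$$
s=\frac{|\partial\Omega|^2-1}{2\Omega}=-1+O(\omega^2),\qquad
\partial_a\partial_b\Omega=-\delta_{ab}+O(\omega^2).
$$

The tangential and mixed components of (3) show that the corresponding components of $\Omega L_{\mu\nu}$ are $O(\omega^2)$. The Gauss and Codazzi equations express the Weyl tensor through these components of $L_{\mu\nu}$, through $\partial k$, and through terms quadratic in $k$. All are $O(\omega)$, so $\hat C$ is analytic too.

The conformal constraints hold where $\Omega>0$, and hence beyond by analytic continuation. This proves Lemma 1. ∎

## Appendix B: From the initial data to the waveform

### 1. Standard results

Let $U$ denote the metric in the puncture case, and the full set of conformal fields in the hyperboloidal case. A *gauge* $G$ consists of the initial lapse and shift, the functions $H^\mu(t,x)=g^{\alpha\beta}\Gamma^\mu_{\alpha\beta}$ and, in the conformal case, the curvature scalar as a function of $(t,x)$. We use three known facts.

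**(i) Reduction** [16,24,25]. In any gauge the field equations imply a system

$$
g^{\mu\nu}\partial_\mu\partial_\nu U=F(U,\partial U;G), \tag{B1}
$$

where $F$ is analytic in $U$, $\partial U$ and finitely many derivatives of $G$. Its Cauchy data are analytic expressions in finitely many derivatives of $G$ and of the geometric data. Conversely, if the geometric data satisfy the constraints, a solution of (B1) with these Cauchy data solves the field equations in their domain of dependence.

**(ii) Local uniqueness** [16,24]. Two developments of the same data agree near the initial slice, up to a diffeomorphism and, in the conformal case, a rescaling.

**(iii) Cauchy stability** [24]. A smooth solution of a quasilinear wave system on $[0,t_1]\times\mathbb T^3$ persists under smooth changes of the data and coefficients that are small in $C^k$, for $k$ large enough. It varies continuously in $C^3$, and smoothly with any smooth parameters.

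### 2. Local propagation of analyticity

The following lemma is a version, with parameters, of the result of Ref. [11]. We prove it by the shrinking-radius method that goes back to Bardos and Benachour [26].

**Lemma 2.** *Let $G$ be analytic. Let $U(t,x,\lambda)$ be a smooth solution of (B1) near the set*

$$
0\le t\le t_*,\qquad |x|\le r-ct,\qquad\lambda\in\mathcal Q,
$$

*where $\mathcal Q$ is a closed cube and $r>ct_*$. Suppose that the $t$-slices are spacelike, that $\partial_t$ is timelike, and that the coordinate speed of light is below $c$. If $U$ and $\partial_tU$ are analytic in $(x,\lambda)$ near the base $t=0$, then $U$ is jointly analytic in the interior.*

*Proof.* The vector $W=(U,\partial U,t,x)$ obeys a symmetrizable hyperbolic system

$$
\partial_tW=P^i(W)\partial_iW+S(W)
$$

with analytic coefficients. Treat $\lambda$ as $d$ further spatial variables, whose matrices $P^i$ vanish.

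Let $\|\cdot\|$ be the Sobolev norm in $(x,\lambda)$ on a $t$-slice, weighted by the symmetrizer and of a fixed order above $(3+d)/2$. Multiplication is bounded in this norm, uniformly in $t$. The energy flux has a favorable sign on the side of the cone and vanishes on $\partial\mathcal Q$. So any smooth $V$ satisfies

$$
\frac d{dt}\|V\|\le C\|V\|+C\|\partial_tV-P^i(W)\partial_iV\|. \tag{B2}
$$

For multi-indices in $(x,\lambda)$, put $E_k=\sum_{|\alpha|=k}\|\partial^\alpha W\|/\alpha!$. Smoothness gives a bound $E_1\le b$. With $\varrho=\varrho_0e^{-\Lambda t}$, define the finite sums

$$
Y_n=\sum_{k=2}^nE_k\varrho^{k-1},\qquad Z_n=\sum_{k=2}^nkE_k\varrho^{k-1}\ge2Y_n .
$$

The functions $P^i$ and $S$ are holomorphic near the compact range of $W$. Composing Taylor series and using Cauchy's estimates, we find constants $C,a$, independent of $n$, such that

$$
\sum_{1\le|\beta|\le n}\frac{\varrho^{|\beta|}}{\beta!}\|\partial^\beta[P^i(W)]\|
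\le C\sum_{l\ge1}\left[a\varrho(b+Y_n)\right]^l\le2Ca\varrho(b+1). \tag{B3}
$$

The last step holds while $Y_n\le1$, provided that $a\varrho_0(b+1)\le\frac12$. The same estimate holds for $S$.

Apply (B2) to $V=\partial^\alpha W/\alpha!$. Its source is

$$
\frac{\partial^\alpha[S(W)]}{\alpha!}+\sum_{\beta+\gamma=\alpha,\ \beta\ne0}\frac{\partial^\beta[P^i(W)]}{\beta!}\,\frac{\partial_i\partial^\gamma W}{\gamma!}.
$$

Note that $\sum_i\sum_{|\gamma|=k-1}\|\partial_i\partial^\gamma W\|/\gamma!\le kE_k$. Multiply by $\varrho^{|\alpha|-1}=\varrho^{|\beta|-1}\varrho^{|\gamma|}$ and sum over $2\le|\alpha|\le n$. By (B3), the sources contribute at most a constant times $1+b+Z_n$. Differentiating $\varrho^{k-1}$ contributes at most $-\Lambda Z_n/2$, since $k-1\ge k/2$. Thus, while $Y_n\le1$,

$$
\frac{dY_n}{dt}\le-\frac\Lambda2Z_n+C_1(1+Z_n),
$$

with $C_1$ independent of $n$, $\Lambda$ and $\varrho_0$.

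Take $\Lambda=4C_1$. The right side is then negative when $Y_n=1$, because there $Z_n\ge2$. The data are analytic, so a small $\varrho_0$ makes $Y_n(0)\le\frac12$ for all $n$. Hence $Y_n\le1$ throughout, and $E_k\le\varrho^{1-k}$ for every $k\ge2$.

It follows that $W$ is analytic in $(x,\lambda)$ on each slice. The Cauchy–Kovalevskaya theorem, started from any slice, and local uniqueness of smooth solutions now give joint analyticity in $t$ as well. ∎

### 3. Proof of Theorem 1

A given development comes in a gauge that is only smooth, and a prescribed analytic gauge might break down before the detector is reached. We avoid this by approximating the given gauge with polynomials.

*Step 1: one chart.* Suppose that the waveform exists at $(\tau_0,\vartheta_0,\lambda_0)$ in a development $U_0$. This development splits smoothly as $\mathbb R\times\Sigma$, with spacelike Cauchy slices and with the initial surface at $t=0$ [27]. Since $\Sigma\subset\mathbb R^3$, we have global coordinates. Let $G_0$ be the corresponding gauge.

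Choose a point $p$ in the chronological future of the end of the detector's curve. The set $\mathcal K_0=J^-(p)\cap\{t\ge0\}$ is compact. Extend $U_0$ from a bounded neighborhood $\mathcal O$ of $\mathcal K_0$ to a slab $[0,t_1]\times\mathbb T^3$, with a large torus and $t_1>t(p)$. We do this so that the metric $g_0$ stays Lorentzian with spacelike slices, by interpolating its lapse, shift and spatial metric.

Let $\mathcal K$ be the causal past of $p$ in the slab for the metric $g_0-\varepsilon\,dt^2$, which has wider cones. These sets are compact, and by the Arzelà–Ascoli theorem they decrease to $\mathcal K_0$ as $\varepsilon\to0$. Fix $\varepsilon>0$ with $\mathcal K\subset\mathcal O$. Let $\chi$ be a cutoff supported in $\mathcal O$ and equal to 1 near $\mathcal K$.

*Step 2: an analytic gauge.* On the slab, consider

$$
g^{\mu\nu}\partial_\mu\partial_\nu U=\chi F(U,\partial U;G)+(1-\chi)\,g_0^{\mu\nu}\partial_\mu\partial_\nu U_0 .
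$$

As data, take $\chi$ times those determined by $(\lambda,G)$ plus $1-\chi$ times those of $U_0$. For $(\lambda_0,G_0)$ the solution is $U_0$.

Choose $G$ polynomial and close to $G_0$ in $C^k$ on the support of $\chi$. By (iii), a solution $U_G$ exists on the whole slab for $\lambda$ near $\lambda_0$. It is jointly smooth and is $C^3$-close to $U_0$. In particular, its light cones lie strictly inside those that define $\mathcal K$.

The past of $p$ for the new metric therefore lies in $\mathcal K$, where (B1) holds. It also still contains a neighborhood of the original detector curve. By (i), this region, extended locally to $t<0$, is a development of the data with parameter $\lambda$.

*Step 3: analyticity on $\mathcal K$.* Consider the points $q\in\mathcal K$ such that $U_G$ is not analytic near $(q,\lambda_0)$. They form a compact set. By Lemma 1 and the Cauchy–Kovalevskaya theorem, none lies at $t=0$. Suppose that the set is nonempty, and take a point $q$ in it with the least $t$.

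Choose affine coordinates $(t',x')$ centered at $q$, with $t'$ proportional to $t-t(q)$, in which the metric at $(q,\lambda_0)$ is Minkowskian. Because the cones are strictly nested, there is a $c_2>1$ such that the disc

$$
t'=-\delta,\qquad|x'|\le c_2\delta
$$

lies in $\mathcal K$ for small $\delta$. It is earlier than $q$, so $U_G$ is analytic near its product with a small cube around $\lambda_0$.

Take $1<c<c_2$. The cone with this base whose side moves inward at speed $c$ has its vertex at $t'>0$, so a truncation of it contains $q$ in its interior. For small $\delta$ and a small cube, Lemma 2 applies. It shows that $U_G$ is analytic near $(q,\lambda_0)$, a contradiction.

*Step 4: the waveform.* The curves and frames in (4) and (5) solve ordinary differential equations whose coefficients and initial values are now analytic. Hence the waveform $\psi_G$ exists and is jointly analytic near $[0,\tau_0]\times\{(\vartheta_0,\lambda_0)\}$. This proves openness.

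By (ii), the functions $\psi_G(\cdot,\vartheta_0;\lambda_0)$ for different polynomial gauges agree near $\tau=0$. Being analytic, they agree on $[0,\tau_0]$. By (iii), they converge to the waveform of $U_0$ as $G\to G_0$, and so they equal it.

The waveform of any development is thus analytic in $\tau$. Using (ii) once more, it is independent of the development. The waveform near $(\tau_0,\vartheta_0,\lambda_0)$ is therefore the jointly analytic function $\psi_G$. ∎
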